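\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BOP}{\mathcal L}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\VMOA}{\mathrm{VMOA}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Weighted composition operators and the maximum principle]{Compactness of weighted composition operators on weighted BMOA spaces via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Norrbo's characterizations of boundedness, compactness and related properties of weighted composition operators on weighted $\BMOA$ and $\VMOA$ spaces. The maximum principle replaces the John--Nirenberg inequality, Carleson measures, duality and the earlier unweighted theorems. The proof needs no side conditions on the symbols, so it characterizes compactness for every bounded weighted composition operator on these spaces. It also shows that the conjectured form of this characterization must be modified when the space consists of bounded functions.
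\end{abstract}

\maketitle

\section{Introduction}

Write $\D$ for the open unit disk, $\T$ for its boundary and $m$ for normalized arc length on $\T$. An analytic function $\psi$ on $\D$ and an analytic self-map $\phi$ of $\D$ induce the weighted composition operator
\[
W=\psi C_\phi\colon f\mapsto \psi\cdot(f\circ\phi).
\]
Norrbo \cite[Theorems 1.1 and 1.2]{Norrbo} determined when $W$ is bounded on the weighted spaces $\BMOA_v$ and $\VMOA_v$. Under side conditions that are automatic on $\VMOA_v$, he also showed that compactness is equivalent to a function-theoretic condition and to many formally weaker properties. The aim of this paper is to prove both theorems by a short direct argument, and to do without the side conditions.

Compact composition operators on $\BMOA$ were described by Smith \cite{Smith}, and weighted composition operators by Laitila \cite{Laitila}. Their criteria have one part concerning the points $a$ with $\abs{\phi(a)}$ near $1$, and another concerning the points with $\abs{\phi(a)}\le r$. Laitila, Nieminen, Saksman and Tylli \cite{LNST} used a density lemma for subsets of $\T$ to show that the second part is redundant for $C_\phi$, and deduced that weak compactness implies compactness. This was extended to $\psi C_\phi$ by Laitila, Lindstr\"om and Norrbo \cite{LLN}, whose argument is an ingredient of \cite{Norrbo}. The density lemma is also used in the recent work of Shi and Zhu \cite{SZ} on differences of composition operators. For $C_\phi$ and power weights, see Xiao and Xu \cite{XX}. Our main observation is that the points with $\abs{\phi(a)}\le r$ can be handled by the maximum principle, with no study of the boundary values of $\phi$.

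We now fix the notation. The norm of $H^p$ is $\norm{\cdot}_p$, the Poisson kernel is $P_a(\zeta)=(1-\abs a^2)/\abs{\zeta-a}^2$, the Poisson integral is $P[\,\cdot\,]$, and $\sigma_a(z)=(a-z)/(1-\bar az)$. For a weight $v\colon\D\to(0,\infty)$ and $p=1,2$, put
\[
\gamma(f,a,p)=\norm{f\circ\sigma_a-f(a)}_p,\qquad \Gamma_p(f,a)=v(a)\gamma(f,a,p),\qquad \norm f_*=\sup_{a\in\D}\Gamma_2(f,a).
\]
The Banach space $\BMOA_v$ consists of the $f\in H^2$ with $\norm f:=\abs{f(0)}+\norm f_*<\infty$. Its closed subspace $\VMOA_v$ is defined by $\Gamma_2(f,a)\to0$ as $\abs a\to1$. We write $\BOP(X)$ for the bounded operators on $X$ and $\delta_z$ for evaluation at $z$. The constants in $\lesssim$ and $\asymp$ depend only on $v$. With $\phi_a=\sigma_{\phi(a)}\circ\phi\circ\sigma_a$, the criteria are expressed through
\[
\alpha(a)=\frac{v(a)}{v(\phi(a))}\abs{\psi(a)}\,\norm{\phi_a}_2,\qquad
\beta(a)=\norm{\delta_{\phi(a)}}_{(\BMOA_v)^*}\,\Gamma_1(\psi,a).
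\]
Limits as $\abs{\phi(a)}\to1$ are taken to be $0$ if $\norm\phi_\infty<1$.

\subsection{Main results}

Throughout, we assume that for some $0<c<\frac12$,
\begin{equation}\label{eq:V}
\frac{v(b)}{v(a)}\lesssim\max\Big\{1,\frac{1-\abs a}{1-\abs b}\Big\}^{c},\qquad a,b\in\D.
\end{equation}
This covers the admissible weights of \cite{Norrbo}. Indeed, such a weight satisfies $v(z)\asymp g(1/(1-\abs z))$, where $g$ is positive and almost increasing, $\sup_{0<x<1}x\,g(1/x)^{2+\epsilon_0}<\infty$ for some $\epsilon_0>0$, and $g(1/s)\lesssim g(t/s)g(1/t)$ for $0<s\le t<2$. Hence $g(1/t)\lesssim g(1/s)\lesssim(t/s)^cg(1/t)$ with $c=1/(2+\epsilon_0)$, which gives \eqref{eq:V}. The remaining requirements in \cite{Norrbo} concern an analytic extension of $g$ and will not be used.

\begin{thm}\label{thm:bdd}
We have $W\in\BOP(\BMOA_v)$ if and only if $\alpha+\beta$ is bounded. Moreover, the following are equivalent:
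\begin{itemize}
\item $W\in\BOP(\VMOA_v)$;
\item $\alpha+\beta$ is bounded and $\psi,\psi\phi\in\VMOA_v$;
\item $\alpha+\beta$ is bounded, $\psi\in\VMOA_v$, and $\abs{\psi(a)}\Gamma_2(\phi,a)\to0$ as $\abs a\to1$.
\end{itemize}
If $X$ is $\BMOA_v$ or $\VMOA_v$, then
\begin{equation}\label{eq:L}
\norm{\delta_z}_{X^*}\asymp L(z):=1+\int_0^{\abs z}\frac{dt}{(1-t)v(t)},
\end{equation}
and whenever $W$ maps $X$ into itself,
\begin{equation}\label{eq:norm}
\norm W_{\BOP(X)}\asymp\abs{\psi(0)}L(\phi(0))+\sup_{\D}\alpha+\sup_{\D}\beta.
\end{equation}
\end{thm}

For the second theorem, put
\[
\beta_0=\begin{cases}\beta&\text{if }\BMOA_v\not\subset H^\infty,\\ 0&\text{if }\BMOA_v\subset H^\infty,\end{cases}
\qquad
e_b(z)=\frac{b-\sigma_b(z)}{v(b)}=\frac{(1-\abs b^2)z}{v(b)(1-\bar bz)}\quad(b\in\D).
\]

\begin{thm}\label{thm:cpt}
Let $X$ be $\BMOA_v$ or $\VMOA_v$, and let $W\in\BOP(X)$. The following are equivalent:
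\begin{enumerate}
\item $W$ is compact;
\item $W$ is weakly compact;
\item $W$ is completely continuous;
\item $W$ does not fix a copy of $c_0$;
\item $W$ is unconditionally converging;
\item $W$ is strictly singular;
\item $W$ is finitely strictly singular;
\item $\alpha(a)+\beta_0(a)\to0$ as $\abs{\phi(a)}\to1$;
\item $\norm{We_{\phi(a)}}+\beta_0(a)\to0$ as $\abs{\phi(a)}\to1$.
\end{enumerate}
If $\psi\in\VMOA_v$, then $\beta_0$ may be replaced by $\beta$. If $W\in\BOP(\VMOA_v)$, the list extends by
\begin{enumerate}
\setcounter{enumi}{9}
\item $W(\BMOA_v)\subset\VMOA_v$;
\item for each $\epsilon>0$ there is $N$ such that $\norm{Wf}\le N\norm f_2+\epsilon\norm f$ for all $f\in\VMOA_v$.
\end{enumerate}
\end{thm}

Theorem 1.2 of \cite{Norrbo} is this statement with $\beta$ in place of $\beta_0$, under one of two side conditions. The first is that $W\in\BOP(\VMOA_v)$, which forces $\psi=W1\in\VMOA_v$. The second is that $C_\phi\in\BOP(\BMOA_v)$ and, in addition, $\BMOA_v\not\subset H^\infty$ or $\psi\in\VMOA_v$. Both cases are therefore contained in Theorem \ref{thm:cpt}. Conjecture 3 of \cite{Norrbo} asserts that the side conditions can be omitted. Theorem \ref{thm:cpt} confirms this when $\BMOA_v\not\subset H^\infty$, and Section \ref{sec:example} shows that it fails in general. An analogous case distinction is known for Bloch-type spaces \cite{OSZ}.

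The paper is arranged as follows. Section \ref{sec:prelim} compares $\Gamma_1$ with $\Gamma_2$ by the maximum principle, in place of the John--Nirenberg theory in \cite[Section 2]{Norrbo}. Section \ref{sec:lemmas} contains the key step, Lemma \ref{lem:local}. It replaces both sufficiency proofs in \cite[Section 5]{Norrbo}, including their appeals to \cite{Laitila,LLN}. In Section \ref{sec:test}, all test functions are obtained as finite sums of the $e_b$. One geometric series then replaces the integral estimates of \cite[Sections 3 and 4]{Norrbo} and the sliding hump argument. Section \ref{sec:operators} applies these tools to $W$, Section \ref{sec:example} gives the counterexample, and Section \ref{sec:proofs} completes the proofs.

The splitting of $Wf$ in Lemma \ref{lem:pointwise} and the use of M\"obius test functions are taken from \cite{Laitila,Norrbo}, and the strategy of finding $c_0$ among test functions from \cite{LNST}. Apart from elementary function theory and functional analysis, the only result used without proof is the Bessaga--Pe\l czy\'nski selection principle.

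\section{Preliminaries}\label{sec:prelim}

Neither theorem is affected by passing to an equivalent weight. By \eqref{eq:V}, we may replace $v(z)$ by $\sup_{\abs w\le\abs z}v(w)/v(0)$. Thus from now on $v$ is radial, nondecreasing in $\abs z$, and $v(0)=1$.

For $f\in H^2$, expanding the square gives Garsia's identity
\begin{equation}\label{eq:garsia}
u_f(z):=\gamma(f,z,2)^2=\int_\T\abs{f-f(z)}^2P_z\,dm=P[\abs f^2](z)-\abs{f(z)}^2.
\end{equation}
In particular, $u_f$ is smooth and $\Delta u_f=-4\abs{f'}^2$. If $f$ is analytic on $\overline\D$, then $u_f(z)\le\norm{f'}_\infty^2(1-\abs z^2)$. Since $v(z)\lesssim(1-\abs z)^{-c}$, every such $f$ belongs to $\VMOA_v$.

For $0<t<1$, the dilation $f_t(z)=f(tz)=\int_\T f(\zeta z)P_t(\zeta)\,dm(\zeta)$ is an average of rotations of $f$. As $v$ is radial, Minkowski's inequality gives
\begin{equation}\label{eq:dilation}
\sup_{a\in\D}\Gamma_p(f_t,a)\le\sup_{a\in\D}\Gamma_p(f,a),\qquad f\in H^p,\quad p=1,2.
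\end{equation}
Next, $(1-\abs w^2)\abs{f'(w)}=\abs{(f\circ\sigma_w)'(0)}\le\gamma(f,w,1)\le\gamma(f,w,2)$. Integrating along a radius, we get
\begin{equation}\label{eq:growth}
\abs{f(z)}\le\max_{\abs w\le r}\abs{f(w)}+\big(L(z)-L(r)\big)\sup_{\abs w\ge r}\Gamma_2(f,w),\qquad 0\le r\le\abs z<1.
\end{equation}

To apply the maximum principle we need harmonic majorants of $v^{-2}$. For $a\in\D$, let
\[
\lambda_a(z)=\frac{\Re(1-\bar az)}{1-\abs a^2}.
\]
This function is harmonic and positive on $\overline\D$, and $\lambda_a(a)=1$. Moreover,
\[
2\lambda_a(z)\ge\frac{1-\abs a\abs z}{1-\abs a}\ge\max\Big\{1,\frac{1-\abs z}{1-\abs a}\Big\},
\]
so $v(a)^2/v(z)^2\lesssim\lambda_a(z)^{2c}$ by \eqref{eq:V}. Since $2c<1$, for each $\epsilon>0$ there is $K_\epsilon>0$ such that
\begin{equation}\label{eq:majorant}
\frac{v(a)^2}{v(z)^2}\le K_\epsilon^2+\epsilon^2\lambda_a(z),\qquad a,z\in\D.
\end{equation}

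\subsection{A substitute for the John--Nirenberg inequality}

The norm equivalence below is known; see \cite[Proposition 2.6]{Dyakonov}. Our proof is an analytic form of the familiar stopping-time argument for Brownian motion (cf.\ \cite{Petersen}). For $v=1$, Knese \cite{Knese} gave a different complex-analytic proof.

\begin{prop}\label{prop:JN}
For $f\in\BMOA_v$, $a\in\D$ and $\epsilon>0$,
\begin{equation}\label{eq:JN}
\Gamma_2(f,a)\le\epsilon^{-1}K_\epsilon\,\Gamma_1(f,a)+\epsilon\norm f_*.
\end{equation}
In particular, $\Gamma_1(f,a_n)\to0$ implies $\Gamma_2(f,a_n)\to0$. Moreover, $\norm f_*\asymp\sup_a\Gamma_1(f,a)$ for all $f\in H^1$.
\end{prop}

\begin{proof}
First let $f$ be nonconstant and analytic on $\overline\D$. Subtracting a constant and scaling, we may assume that $f(a)=0$ and $\norm f_*=v(a)$. Write $K=K_\epsilon$. Then $u_f\le K^2+\epsilon^2\lambda_a$ by \eqref{eq:majorant}. We claim that
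\begin{equation}\label{eq:compare}
P[\abs f^2]\le2K\,P[\abs f]+\epsilon^2\lambda_a
\end{equation}
on the boundary of $U=\{z\in\D:\abs{f(z)}<K\}$. On $\partial U\cap\T$ this holds because $\abs f^2\le K\abs f$. On $\partial U\cap\D$ we have $K=\abs f\le P[\abs f]$, and the claim follows from
\[
P[\abs f^2]=K^2+u_f\le2K^2+\epsilon^2\lambda_a.
\]
Both sides of \eqref{eq:compare} are harmonic in $\D$ and continuous on $\overline\D$, so \eqref{eq:compare} holds at $a\in U$. That is,
\[
\gamma(f,a,2)^2\le2K\gamma(f,a,1)+\epsilon^2\le\big(\epsilon^{-1}K\gamma(f,a,1)+\epsilon\big)^2,
\]
which is \eqref{eq:JN}. Taking $\epsilon=\frac12$ and the supremum over $a$ gives $\norm f_*\le4K_{1/2}\sup_a\Gamma_1(f,a)$.

For general $f$, apply these two inequalities to $f_t$, use \eqref{eq:dilation} and let $t\to1$. (If $\sup_a\Gamma_1(f,a)<\infty$, the uniform bound for $\Gamma_2(f_t,0)$ shows first that $f\in H^2$.) Finally, $\Gamma_1\le\Gamma_2$.
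\end{proof}

\subsection{Some general Banach space theory}

Let $T$ be a bounded operator on a Banach space. It is \emph{strictly singular} if it is bounded below on no infinite-dimensional subspace, and it \emph{fixes a copy of $c_0$} if it is bounded below on a subspace isomorphic to $c_0$. It is \emph{finitely strictly singular} if, for each $\epsilon>0$, every subspace of sufficiently large dimension contains a unit vector $x$ with $\norm{Tx}\le\epsilon$. It is \emph{completely continuous} if it takes weakly null sequences to norm null sequences. A series $\sum x_j$ is \emph{weakly unconditionally Cauchy} (wuC) if $\sum\abs{x^*(x_j)}<\infty$ for every bounded functional $x^*$. Equivalently, $\norm{\sum t_jx_j}\le C\max\abs{t_j}$ for all finite sums. The operator is \emph{unconditionally converging} if it takes wuC series to unconditionally convergent series. The following facts are classical.

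\begin{lem}\label{lem:banach}
For any such $T$, and with the numbering of Theorem \ref{thm:cpt}, property {\rm(1)} implies each of {\rm(2)--(7)}, and each of these implies {\rm(5)}.
\end{lem}

\begin{proof}
Clearly (1) implies (2) and (3), and (7) implies (6). Each of (2), (3), (6) implies (4), because the identity of $c_0$ has none of these three properties.

For (1)$\Rightarrow$(7), take an $\epsilon/2$-net $y_1,\dots,y_n$ for the image of the unit ball, with norming functionals $y_i^*$. Every subspace of dimension greater than $n$ contains a unit vector $x$ with $y_i^*(Tx)=0$ for all $i$. If $\norm{Tx-y_i}\le\epsilon/2$, then $\norm{y_i}\le\epsilon/2$, so $\norm{Tx}\le\epsilon$.

For (4)$\Rightarrow$(5), suppose that (5) fails. Summing over suitable disjoint finite sets of indices, we obtain a wuC series $\sum x_j$ with $\inf\norm{Tx_j}>0$. The Bessaga--Pe\l czy\'nski selection principle \cite[Chapter V]{Diestel} states that a weakly null sequence bounded away from zero has a basic subsequence. So we may assume that $(Tx_j)$ is basic, and then $\max\abs{t_j}\le C\norm{T\sum t_jx_j}$ for all finite sums. Together with the wuC estimate, this shows that $T$ fixes a copy of $c_0$.
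\end{proof}

\section{Two important lemmas}\label{sec:lemmas}

The first lemma shows that the oscillation of a function need not be tested on a set where its derivative is dominated by those of known functions. Since $u_F$ is a Green potential, it can be regarded as a weighted form of the classical domination principle (see \cite{Landkof}). A supremum over the empty set is $0$.

\begin{lem}\label{lem:local}
Let $F,G,H\in\BMOA_v$ and $E\subset\D$. If $\abs{F'}\le\abs{G'}+\abs{H'}$ on $\D\setminus E$, then
\[
\norm F_*\lesssim\sup_{z\in E}\Gamma_1(F,z)+\norm G_*+\norm H_*.
\]
\end{lem}

\begin{proof}
Let $M=\sup_{z\in E}\Gamma_2(F,z)$, fix $a\in\D$, and consider the smooth function
\[
s=u_F-2u_G-2u_H-\frac{M^2}{v(a)^2}\big(K_1^2+\lambda_a\big).
\]
By \eqref{eq:majorant} with $\epsilon=1$, we have $s\le0$ on $E$. On the open set $\{s>0\}$ we therefore have
\[
\Delta s=4\big(2\abs{G'}^2+2\abs{H'}^2-\abs{F'}^2\big)\ge0.
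\]
Hence $s^+=\max\{s,0\}$ is subharmonic in $\D$, and its means over the circles $\abs z=t$ are nondecreasing in $t$. But $s^+\le u_F$, so by \eqref{eq:garsia} these means are at most $\norm F_2^2-\norm{F_t}_2^2$, which tends to $0$ as $t\to1$. Thus $s^+\equiv0$. Since $a$ was arbitrary, the inequality $s(a)\le0$ gives
\[
\norm F_*^2\le2\norm G_*^2+2\norm H_*^2+(K_1^2+1)M^2.
\]
Now estimate $M$ by \eqref{eq:JN}, with $\epsilon$ so small that the term containing $\norm F_*$ can be absorbed on the left.
\end{proof}

The second lemma is Laitila's refinement \cite{Laitila} of Littlewood's subordination theorem. We give a direct proof.

\begin{lem}\label{lem:sub}
If $f\in H^2$, $\omega$ is an analytic self-map of $\D$, and $f(0)=\omega(0)=0$, then $\norm{f\circ\omega}_2\le\sqrt3\,\norm f_2\norm\omega_2$.
\end{lem}

\begin{proof}
Let $w\in\D$ and $\zeta\in\T$. The inequality $x^2/y\ge2x-y$, with $x=1-\abs w^2$ and $y=\abs{\zeta-w}^2$, rearranges to
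\[
\abs w^2P_w(\zeta)\le\big(P_w(\zeta)-1-2\Re(\bar\zeta w)\big)+3\abs w^2.
\]
The bracket is harmonic in $w$ and vanishes at $w=0$. Integrate against $\abs{f(\zeta)}^2\,dm(\zeta)$. Since $f(w)/w$ belongs to $H^2$, we get
\[
\abs{f(w)}^2\le\abs w^2P[\abs f^2](w)\le q(w)+3\norm f_2^2\abs w^2,
\]
where $q$ is harmonic and $q(0)=0$. Put $w=\omega(z)$ and average over $\abs z=t$. The mean of $q\circ\omega$ is zero, and the result follows as $t\to1$.
\end{proof}

\section{The functions $\alpha$ and $\beta$}\label{sec:test}

\subsection{Test functions}

Let $r_k=1-2^{-k}$ and $A_k=\{z:r_k\le\abs z<r_{k+1}\}$ for $k\ge0$. We test $\alpha$ with the functions $e_b$, and $\beta$ with the sums
\[
h_{b,l}=\sum_{k=l}^ne_{r_kb/\abs b},\qquad b\in A_n,\quad1\le l\le n.
\]
These are discrete counterparts of the integrals used in \cite{Norrbo}. All these functions are analytic on $\overline\D$, hence in $\VMOA_v$, and they vanish at $0$.

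\begin{lem}\label{lem:test}
If a set $B\subset\D$ has at most one point in each $A_k$, then
\begin{equation}\label{eq:sum}
\sum_{b\in B}\Gamma_2(e_b,z)\lesssim1,\qquad z\in\D.
\end{equation}
In particular, $\norm{e_b}\lesssim1$ and $\norm{h_{b,l}}\lesssim1$. Moreover,
\begin{equation}\label{eq:peak}
\abs{h_{b,l}(b)}\ge\tfrac12\big(L(b)-L(r_l)\big).
\end{equation}
\end{lem}

\begin{proof}
Let $b\in A_k$, $z\in A_j$ and $t=(1-\abs b)/(1-\abs z)\asymp2^{j-k}$. By \eqref{eq:garsia},
\[
\gamma(\sigma_b,z,2)^2=1-\abs{\sigma_b(z)}^2=\frac{(1-\abs b^2)(1-\abs z^2)}{\abs{1-\bar bz}^2}\le4\min\{t,t^{-1}\}.
\]
Since $v(z)/v(b)\lesssim\max\{1,t\}^c$, it follows that $\Gamma_2(e_b,z)\lesssim2^{-(1/2-c)\abs{j-k}}$. Summing over $k$ proves \eqref{eq:sum}.

For $b\in A_n$ and $1\le l\le k\le n$ we have $\abs b\ge r_k\ge\frac12$. Therefore
\[
\abs{h_{b,l}(b)}=\sum_{k=l}^n\frac{\abs b(1-r_k^2)}{v(r_k)(1-r_k\abs b)}\ge\frac12\sum_{k=l}^n\frac1{v(r_k)}\ge\frac12\int_{r_l}^{r_{n+1}}\frac{dt}{(1-t)v(t)},
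\]
which gives \eqref{eq:peak}.
\end{proof}

\begin{cor}\label{cor:eval}
Estimate \eqref{eq:L} holds. Consequently, $\beta(a)\asymp L(\phi(a))\Gamma_1(\psi,a)$, and $\BMOA_v\subset H^\infty$ if and only if $L$ is bounded.
\end{cor}

\begin{proof}
The upper bound is \eqref{eq:growth} with $r=0$. For the lower bound, note that $L(r_1)\le2$, and test $\delta_z$ on the constant $1$ and, if $\abs z\ge\frac12$, on $h_{z,1}$. The last assertion follows from the uniform boundedness principle.
\end{proof}

\subsection{Pointwise estimates}

The error term in the following estimates is
\[
\rho(a)=\frac{\Gamma_2(\psi,a)}{v(\phi(a))}\le\norm\psi_*.
\]

\begin{lem}\label{lem:pointwise}
Let $\psi,f\in H^2$, $a\in\D$ and $b=\phi(a)$. Then
\begin{gather}
\big|\Gamma_1(Wf,a)-\abs{f(b)}\Gamma_1(\psi,a)\big|\le2\big(\alpha(a)+\rho(a)\big)\Gamma_2(f,b),\label{eq:A}\\
\big|\Gamma_2(We_b,a)-\alpha(a)\big|\le2\rho(a),\label{eq:B}\\
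\big|\Gamma_2(\psi\phi,a)-\abs{\psi(a)}\Gamma_2(\phi,a)\big|\le\Gamma_2(\psi,a).\label{eq:C}
\end{gather}
If $\beta$ is bounded, then $\norm\psi_*\lesssim\sup\beta$, and $\rho(a)\to0$ as $\abs{\phi(a)}\to1$.
\end{lem}

\begin{proof}
Write
\[
Wf-(Wf)(a)=f(b)\big(\psi-\psi(a)\big)+\psi\cdot\big(f\circ\phi-f(b)\big)
\]
and compose with $\sigma_a$. Note that $f\circ\phi\circ\sigma_a-f(b)=(f\circ\sigma_b-f(b))\circ\phi_a$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:sub}, the last term then has $H^1$ norm at most
\[
2\big(\abs{\psi(a)}+\gamma(\psi,a,2)\big)\norm{\phi_a}_2\,\gamma(f,b,2).
\]
As $\norm{\phi_a}_2\le1$, this proves \eqref{eq:A}. For bounded $f$, the splitting
\[
Wf-(Wf)(a)=\psi(a)\big(f\circ\phi-f(b)\big)+\big(\psi-\psi(a)\big)\,f\circ\phi
\]
shows that $\Gamma_2(Wf,a)$ differs from $\abs{\psi(a)}\Gamma_2(f\circ\phi,a)$ by at most $\norm f_\infty\Gamma_2(\psi,a)$. The choices $f=e_b$ and $f(z)=z$ give \eqref{eq:B} and \eqref{eq:C}.

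Let $\beta$ be bounded. Since $\Gamma_1(\psi,a)\le\beta(a)$, Proposition \ref{prop:JN} gives $\norm\psi_*\lesssim\sup\beta$. Now let $\abs{\phi(a)}\to1$. If $v$ is unbounded, then $\rho(a)\le\norm\psi_*/v(\phi(a))\to0$. If $v$ is bounded, then $L(\phi(a))\to\infty$, so $\Gamma_1(\psi,a)\to0$, and $\rho(a)\le\Gamma_2(\psi,a)\to0$ by Proposition \ref{prop:JN}.
\end{proof}

\section{Weighted composition operators on $\BMOA_v$ and $\VMOA_v$}\label{sec:operators}

\begin{thm}[Boundedness]\label{thm:boundedness}
If $\alpha+\beta$ is bounded, then $W\in\BOP(\BMOA_v)$. If $X$ is $\BMOA_v$ or $\VMOA_v$ and $W\in\BOP(X)$, then $\alpha+\beta$ is bounded and \eqref{eq:norm} holds.
\end{thm}

\begin{proof}
Suppose that $S=\sup(\alpha+\beta)<\infty$. By Lemma \ref{lem:pointwise}, $\rho\lesssim S$ and $\Gamma_1(Wf,a)\lesssim S\norm f$ for all $f\in\BMOA_v$ and $a\in\D$. Proposition \ref{prop:JN} gives $\norm{Wf}_*\lesssim S\norm f$. Also $\abs{(Wf)(0)}\le\abs{\psi(0)}L(\phi(0))\norm f$. This proves the first assertion and the upper bound in \eqref{eq:norm}.

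Conversely, let $W\in\BOP(X)$. Then $\rho\le\norm{W1}\le\norm W$, so $\alpha\lesssim\norm W$ by \eqref{eq:B}. Taking the supremum over the unit ball of $X$ in \eqref{eq:A} and using Corollary \ref{cor:eval}, we get $\beta\lesssim\norm W$. Finally, $\abs{\psi(0)}\norm{\delta_{\phi(0)}}_{X^*}\le\norm W$.
\end{proof}

\begin{cor}\label{cor:VMOA}
The three conditions listed in Theorem \ref{thm:bdd} are equivalent.
\end{cor}

\begin{proof}
The first implies the second by Theorem \ref{thm:boundedness}, since $\psi$ and $\psi\phi$ are the images of $1$ and $z$. The second implies the third by \eqref{eq:C}. Assume the third, and let $f\in\VMOA_v$. As $W\in\BOP(\BMOA_v)$, Proposition \ref{prop:JN} and \eqref{eq:A} reduce our task to showing that both
\[
\abs{f(\phi(a))}\Gamma_1(\psi,a)\qquad\text{and}\qquad\big(\alpha(a)+\rho(a)\big)\Gamma_2(f,\phi(a))
\]
tend to $0$ as $\abs a\to1$. By \eqref{eq:growth}, for each $\epsilon>0$ there is $C$ with $\abs f\le C+\epsilon L$ on $\D$. This settles the first product, because $\Gamma_1(\psi,a)\to0$ and $\beta$ is bounded. The second product is uniformly small on $\{\abs\phi>r\}$ when $r$ is close to $1$, since $f\in\VMOA_v$. On $\{\abs\phi\le r\}$ we have $\norm{\phi_a}_2\le\gamma(\phi,a,2)/(1-r)$, and so
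\[
\alpha(a)+\rho(a)\le\frac{\abs{\psi(a)}\Gamma_2(\phi,a)}{1-r}+\Gamma_2(\psi,a)\to0\qquad\text{as }\abs a\to1.\qedhere
\]
\end{proof}

\subsection{Compactness and related properties}

In this subsection $W\in\BOP(\BMOA_v)$, so $\rho(a)\to0$ as $\abs{\phi(a)}\to1$. Condition (8) is that of Theorem \ref{thm:cpt}, and
\[
N_r(f)=\max_{\abs w\le r}\big(\abs{f(w)}+\abs{f'(w)}\big).
\]

\begin{thm}[Sufficiency]\label{thm:suff}
If {\rm(8)} holds, then for each $\epsilon>0$ there are $r<1$ and $C$ such that
\begin{equation}\label{eq:key}
\norm{Wf}\le CN_r(f)+\epsilon\norm f,\qquad f\in\BMOA_v.
\end{equation}
\end{thm}

\begin{proof}
Let $\abs{\phi(0)}<r<1$ and $E=\{a:\abs{\phi(a)}>r\}$. The identity
\[
(Wf)'=\big(f\circ\phi-\phi\cdot(f'\circ\phi)\big)\psi'+(f'\circ\phi)(\psi\phi)'
\]
shows that Lemma \ref{lem:local} applies to $F=Wf$, $G=N_r(f)\psi$ and $H=N_r(f)\psi\phi$. Since $\norm\psi+\norm{\psi\phi}\lesssim\norm W$ and $\abs{(Wf)(0)}\le\norm\psi N_r(f)$, we obtain
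\[
\norm{Wf}\lesssim\norm WN_r(f)+\sup_{a\in E}\Gamma_1(Wf,a).
\]
By \eqref{eq:A} and \eqref{eq:growth}, it follows that
\[
\norm{Wf}\lesssim\norm WN_r(f)+\norm f\sup_{a\in E}\Big(\alpha(a)+\rho(a)+\big(L(\phi(a))-L(r)\big)\Gamma_1(\psi,a)\Big).
\]
If $L$ is unbounded, the last summand is $\lesssim\beta(a)=\beta_0(a)$. If $L$ is bounded, it is at most $(\sup L-L(r))\norm\psi_*$. In both cases the supremum over $E$ tends to $0$ as $r\to1$.
\end{proof}

\begin{thm}[Necessity]\label{thm:nec}
If {\rm(8)} fails, then there are $\eta>0$, points $a_j\in\D$ with $\abs{a_j}\to1$, and functions $f_j\in\VMOA_v$ with $f_j(0)=0$, such that
\begin{equation}\label{eq:blocks}
\sup_{z\in\D}\sum_j\Gamma_2(f_j,z)<\infty\qquad\text{and}\qquad\Gamma_2(Wf_j,a_j)\ge\eta\quad\text{for all }j.
\end{equation}
\end{thm}

\begin{proof}
Write $b=\phi(a)$; all upper limits are taken as $\abs b\to1$. If $\limsup\alpha>0$, then \eqref{eq:B} gives
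\[
\limsup\Gamma_2(We_b,a)=\limsup\alpha(a)>0.
\]
Otherwise $\alpha\to0$, $L$ is unbounded and $\limsup\beta>0$. For each fixed $l$ we then have $L(r_l)/L(b)\to0$, so \eqref{eq:A} and Lemma \ref{lem:test} give
\[
\limsup\Gamma_2(Wh_{b,l},a)\ge\tfrac12\limsup L(b)\Gamma_1(\psi,a)>0.
\]
This lower bound does not depend on $l$.

In either case there is $\eta>0$ with the following property. For every $l\ge1$ there are $n\ge l$, a point $a$ with $b\in A_n$, and $f\in\{e_b,h_{b,l}\}$ such that $\Gamma_2(Wf,a)\ge\eta$. Starting from $l_1=1$, choose such $n_j,a_j,f_j$ for $l=l_j$, and put $l_{j+1}=n_j+1$. Then $\abs{\phi(a_j)}\to1$, and hence $\abs{a_j}\to1$. Each $f_j$ is a sum of functions $e_w$ whose parameters $w$ lie in distinct annuli $A_k$ with $l_j\le k\le n_j$. These ranges of $k$ are disjoint, so \eqref{eq:sum} gives the first part of \eqref{eq:blocks}.
\end{proof}

\section{An example}\label{sec:example}

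We show that $\beta_0$ cannot always be replaced by $\beta$ in Theorem \ref{thm:cpt}. This is not used in the proofs. Let $0<c<\frac12$ and
\[
v(z)=(1-\abs z)^{-c},\qquad\phi(z)=\frac{1+z}2,\qquad\psi(z)=(1-z)^c.
\]
The weight is admissible in the sense of \cite{Norrbo}, and $L$ is bounded. Since $\psi$ is H\"older continuous of order $c$,
\[
\gamma(\psi,a,2)^2\lesssim(1-\abs a^2)\int_\T\abs{\zeta-a}^{2c-2}\,dm(\zeta)\lesssim(1-\abs a)^{2c}.
\]
Thus $\beta$ is bounded. With $b=\phi(a)$, we compute, as in \cite[Example 5.1]{Laitila},
\[
\norm{\phi_a}_2^2=\frac{1-\abs a^2}4\int_\T\frac{dm}{\abs{1-\bar b\phi}^2}=\frac{1-\abs a^2}{4(1-\Re b)}\le\frac{1-\abs a}{1-\abs b}.
\]
Hence $\norm{\phi_a}_2\le\norm{\phi_a}_2^{2c}\le v(b)/v(a)$, and so $\alpha(a)\le\abs{1-a}^c$. As $\abs{\phi(a)}\to1$ forces $a\to1$, Theorems \ref{thm:bdd} and \ref{thm:cpt} show that $W$ is compact on $\BMOA_v$. However, for $0<a<1$,
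\[
\beta(a)\ge\Gamma_1(\psi,a)\ge v(a)(1-a^2)\abs{\psi'(a)}\ge c.
\]
This disproves \cite[Conjecture 3]{Norrbo} as stated.

\section{Proof of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:bdd}]
If $W$ maps $X$ into itself, it is bounded by the closed graph theorem. All assertions are now contained in Corollary \ref{cor:eval}, Theorem \ref{thm:boundedness} and Corollary \ref{cor:VMOA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cpt}]
For either choice of $X$, Theorem \ref{thm:boundedness} gives $W\in\BOP(\BMOA_v)$. Whenever (8) is assumed to fail, $\eta$, $a_j$ and $f_j$ are as in Theorem \ref{thm:nec}. Taking $z=0$ in \eqref{eq:blocks} shows that $\sum\norm{f_j}_2<\infty$.

(8)$\Rightarrow$(1). By \eqref{eq:L} and Montel's theorem, a bounded sequence in $X$ has a subsequence that is Cauchy for every seminorm $N_r$. By \eqref{eq:key}, its image under $W$ is Cauchy in norm.

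(5)$\Rightarrow$(8). If (8) fails, then $\sum f_j$ is wuC in $X$ by \eqref{eq:blocks}, while $\norm{Wf_j}\ge\eta$. So (5) fails. By Lemma \ref{lem:banach}, conditions (1)--(8) are now equivalent.

(8)$\Leftrightarrow$(9). We have $\norm{e_b}\lesssim1$, and $N_r(e_b)\to0$ as $\abs b\to1$. Thus (8) implies (9) by \eqref{eq:key}. The converse follows from \eqref{eq:B}, since $\rho(a)\to0$ as $\abs{\phi(a)}\to1$.

If $\psi\in\VMOA_v$ and $\BMOA_v\subset H^\infty$, then $\beta(a)\lesssim\Gamma_2(\psi,a)\to0$ as $\abs{\phi(a)}\to1$. Hence $\beta_0$ may be replaced by $\beta$ whenever $\psi\in\VMOA_v$. For the rest of the proof, assume that $W\in\BOP(\VMOA_v)$.

(8)$\Leftrightarrow$(11). Cauchy's estimates give $N_r(f)\le C_r\norm f_2$, so \eqref{eq:key} implies (11). If (8) fails, then $(f_j)$ is bounded, $\norm{f_j}_2\to0$ and $\norm{Wf_j}\ge\eta$, so (11) fails.

(8)$\Rightarrow$(10). Let $f\in\BMOA_v$. By \eqref{eq:dilation}, $\norm{f-f_t}\le2\norm f$, and $N_r(f-f_t)\to0$ as $t\to1$. By \eqref{eq:key}, $Wf$ is the norm limit of the functions $Wf_t\in\VMOA_v$.

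(10)$\Rightarrow$(8). Suppose that (8) fails, and let $\theta=(\theta_j)$ be independent symmetric random signs. The series $F_\theta=\sum\theta_jf_j$ converges in $H^2$, uniformly in $\theta$, and $\sup_\theta\norm{F_\theta}<\infty$ by \eqref{eq:blocks}. The functions $\theta\mapsto\Gamma_2(WF_\theta,a_j)$ are therefore uniformly bounded. They are measurable, being suprema of integral means that depend continuously on $\theta$. Reversing $\theta_j$ preserves the distribution of $\theta$ and changes $F_\theta$ by $\pm2f_j$. So the triangle inequality gives
\[
\eta\le\Gamma_2(Wf_j,a_j)\le\mathbb E\,\Gamma_2(WF_\theta,a_j).
\]
If (10) held, the right-hand side would tend to $0$ as $j\to\infty$ by bounded convergence, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Diestel} J. Diestel, \emph{Sequences and Series in Banach Spaces}, Graduate Texts in Mathematics 92, Springer, 1984.

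\bibitem{Dyakonov} K. M. Dyakonov, \emph{Multiplicative structure in weighted BMOA spaces}, J. Anal. Math. 75 (1998), 85--103.

\bibitem{Knese} G. Knese, \emph{Uchiyama's lemma and the John--Nirenberg inequality}, arXiv:1201.5354.

\bibitem{Laitila} J. Laitila, \emph{Weighted composition operators on BMOA}, Comput. Methods Funct. Theory 9 (2009), 27--46.

\bibitem{LLN} J. Laitila, M. Lindstr\"om and D. Norrbo, \emph{Compactness and weak compactness of weighted composition operators on BMOA}, Proc. Amer. Math. Soc. 151 (2023), 1195--1207.

\bibitem{LNST} J. Laitila, P. J. Nieminen, E. Saksman and H.-O. Tylli, \emph{Compact and weakly compact composition operators on BMOA}, Complex Anal. Oper. Theory 7 (2013), 163--181.

\bibitem{Landkof} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{Norrbo} D. Norrbo, \emph{Compactness and related properties of weighted composition operators on weighted BMOA spaces}, arXiv:2502.05533.

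\bibitem{OSZ} S. Ohno, K. Stroethoff and R. Zhao, \emph{Weighted composition operators between Bloch-type spaces}, Rocky Mountain J. Math. 33 (2003), 191--215.

\bibitem{Petersen} K. E. Petersen, \emph{Brownian Motion, Hardy Spaces and Bounded Mean Oscillation}, London Math. Soc. Lecture Note Series 28, Cambridge University Press, 1977.

\bibitem{SZ} Y. Shi and X. Zhu, \emph{Essential norms of differences of composition operators on BMOA}, arXiv:2612.16960.

\bibitem{Smith} W. Smith, \emph{Compactness of composition operators on BMOA}, Proc. Amer. Math. Soc. 127 (1999), 2715--2725.

\bibitem{XX} J. Xiao and W. Xu, \emph{Composition operators between analytic Campanato spaces}, arXiv:1207.5784.

\end{thebibliography}

\end{document}
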